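\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\sk}{\mathrm{sk}}

\begin{document}
\title{Adjacency Sketches for Graphs of\\ Linear Neighborhood Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
	Harms, Wild, and Zamaraev~\cite{HWZ} asked which hereditary graph classes have \emph{adjacency sketches} of constant size, or equivalently, randomized communication protocols of constant cost for adjacency.
	Stability is a necessary condition, but their conjecture that it is sufficient for all classes of at most factorial speed is false.
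	We show that stability is sufficient for every class of linear neighborhood complexity.
	This proves the conjecture for all small classes.
	For a hereditary class of linear neighborhood complexity, we determine the randomized communication complexity of adjacency: it is $O(1)$ if the class is stable and $\Theta(\log\log n)$ otherwise.
	We also show that the linear bound cannot be relaxed to $f(m)$ for any function $f$ with $f(m)\geq 2m$ and $f(m)/m\to\infty$.
	Finally, we show that stability is sufficient for classes of bounded radius-$1$ merge-width.
\end{abstract}

\section{Introduction}\label{sec:intro}

Harms, Wild, and Zamaraev~\cite{HWZ} began the systematic study of graph classes with \emph{adjacency sketches} of constant size.
A sketch assigns short random labels to the vertices so that the adjacency of any two vertices can be recovered from their labels with probability at least $2/3$ (see Section~\ref{subsec:protocol} for the definitions).
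They showed that a hereditary class has such sketches if and only if two players, each holding one vertex, can decide adjacency by a randomized protocol of constant cost.

There is one obvious obstruction.
A \emph{ladder of order $h$} in a graph consists of vertices $u_1,\ldots,u_h,v_1,\ldots,v_h$ such that $u_i$ is adjacent to $v_j$ if and only if $i\leq j$.
A class is \emph{stable} if for some $h$, none of its graphs has a ladder of order $h$.
Deciding adjacency in a ladder amounts to comparing two numbers, which cannot be done at constant cost, and so every class with constant-size sketches is stable.
The Probabilistic Universal Graph Conjecture, posed in the first version of~\cite{HWZ}, asserted the converse for hereditary classes with $2^{O(n\log n)}$ graphs on $n$ vertices.
Hambardzumyan, Hatami, and Hatami~\cite{HHH} disproved it, and Hatami and Hatami~\cite{HH} then disproved its deterministic model, the Implicit Graph Conjecture.
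The latter was subsequently restated for \emph{small}\footnote{A class is \emph{small} if for some constant $\gamma$ and all $n$, it has at most $\gamma^n n!$ graphs with vertex set $\{1,\ldots,n\}$.} classes~\cite{BDSZZ,BDSZ}.
Here we settle the corresponding restriction of the probabilistic conjecture.

Stability is known to be sufficient for classes of interval graphs, classes of permutation graphs, and classes of bounded twin-width~\cite{HWZ}, and for classes of unit disk graphs or of sign-rank~$3$~\cite{HZ}.
Esperet, Harms, and Kupavskii~\cite{EHK} showed that a class closed under subgraphs has constant-size sketches if and only if it has bounded arboricity.
They also sketched all first-order definable relations in classes of bounded expansion.

For a graph $G$, let $\nu(G)$ be the least positive integer $c$ such that
\[
	\abs{\{N(v)\cap A:v\in V(G)\}}\leq c\abs{A}\quad\text{for every nonempty }A\subseteq V(G).
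\]
A class has \emph{linear neighborhood complexity} if $\nu$ is bounded on it.
Examples include all classes of bounded expansion, twin-width, merge-width, or flip-width~\cite{BG}, and, by a recent theorem of Sylvester, Zamaraev, and Zhukovskii~\cite{SZZ}, all hereditary small classes.
The earlier result closest to ours is due to Dreier, Gajarsk\'y, and Pilipczuk~\cite{DGP}.
They proved that a monadically stable class is a first-order transduction of a class of bounded expansion, provided that \emph{all of its transductions} have linear neighborhood complexity.
By~\cite{EHK}, such classes have constant-size sketches.
Their hypothesis is much stronger than ours.
For instance, the $2$-subdivisions of all graphs have linear neighborhood complexity~\cite{BDPST}, although they transduce every graph.

Our results are as follows.
We write $R(G)$ for the randomized communication complexity of adjacency in $G$, and $R_\cC(n)$ for the maximum of $R(G)$ over the graphs in $\cC$ with at most $n$ vertices.
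First, we give bounds that do not depend on the number of vertices.

\begin{restatable}{THM}{firstmain}\label{main1}
	For positive integers $c$ and $h$, let $\cC$ be the class of graphs $G$ with $\nu(G)\leq c$ that have no ladder of order $h$.
	Then $\cC$ has adjacency sketches of size $(2ch)^{O(h)}$.
	Moreover, for every $G\in\cC$, we have $R(G)=O(h\log(2ch))$, and adjacency in $G$ can be decided deterministically with $O(c^4h^2)$ equality queries.
\end{restatable}

Second, we determine $R_\cC$ for every hereditary class of linear neighborhood complexity.

\begin{restatable}{THM}{secondmain}\label{main2}
	For a hereditary class $\cC$ of linear neighborhood complexity, the following hold.
	\begin{enumerate}
		\item If $\cC$ is stable, then $\cC$ has adjacency sketches of constant size and $R_\cC(n)=O(1)$.
		\item If $\cC$ is not stable, then $\cC$ has no adjacency sketches of constant size and $R_\cC(n)=\Theta(\log\log n)$.
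	\end{enumerate}
\end{restatable}

Theorem~\ref{main2} and the theorem of~\cite{SZZ} quoted above give the Probabilistic Universal Graph Conjecture for small classes.

\begin{COR}\label{cor:small}
	A hereditary small class has adjacency sketches of constant size if and only if it is stable.\qed
\end{COR}

Third, we show that linear growth is the exact threshold for Theorem~\ref{main2}.

\begin{restatable}{THM}{thirdmain}\label{main3}
	Let $f$ be a function such that $f(m)\geq2m$ for every positive integer $m$ and $f(m)/m\to\infty$.
	There is a hereditary stable class $\cC$ with no adjacency sketches of constant size such that
	\[
		\abs{\{N(v)\cap A:v\in V(G)\}}\leq f(\abs{A})
	\]
	for all $G\in\cC$ and all nonempty $A\subseteq V(G)$.
\end{restatable}

Our proof also applies to the \emph{radius-$1$ merge-width} of Dreier and Toru\'nczyk~\cite{DT}, which is bounded for graphs of bounded twin-width and for graphs of bounded degeneracy.
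The latter need not have linear neighborhood complexity.

\begin{restatable}{THM}{fourthmain}\label{main4}
	For positive integers $k$ and $h$, the graphs $G$ of radius-$1$ merge-width at most $k$ that have no ladder of order $h$ have adjacency sketches of size $(2kh)^{O(h)}$ and satisfy $R(G)=O(h\log(2kh))$.
\end{restatable}

We do not characterize all hereditary classes with constant-size sketches, and we do not know the optimal dependence on $h$ in Theorems~\ref{main1} and~\ref{main4}.
In particular, we leave open whether $R(G)$ is bounded by a polynomial in $\log h$ when $c$ is fixed.

We take the idea of merging near-twins from the method by which Ahn, Hendrey, Kim, and Oum~\cite{AHKO} bounded the twin-width~\cite{BKTW} of an arbitrary graph.
They show by averaging that every large set of vertices contains two \emph{near-twins}, that is, two vertices whose neighborhoods have a small symmetric difference.
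A maximal choice therefore leaves few vertices unaccounted for, and they obtain a contraction sequence by merging near-twins.
We use a different averaging argument and maximality at all scales simultaneously, measuring a symmetric difference by the number of parts of a partition that it meets.
Graphs of linear neighborhood complexity may have large twin-width.
Nevertheless, we obtain a sequence of contractions in which any \emph{two} vertices that have been merged are near-twins, with a bound independent of $n$.
The known constructions for these graphs use the reweighting method of Welzl~\cite{Welzl} and have bounds that grow logarithmically with $n$~\cite{CMY,DMMPT}.
To turn our sequence into a protocol, we use induction on quasi-ladders and stop each part when its index drops.
This idea is due to Gajarsk\'y, Pilipczuk, and Toru\'nczyk~\cite{GPT}, and their decomposition underlies the result on twin-width in~\cite{HWZ}.
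Their setting bounds the red-degree of a whole part, and we show that a bound for pairs of vertices is enough.

The rest of the paper is arranged as follows.
Section~\ref{sec:prelim} introduces ladders, protocols, and near-twin sequences.
Section~\ref{sec:neartwin} constructs near-twin sequences.
Theorems~\ref{main1} and~\ref{main4} are proved in Section~\ref{sec:ladder}, Theorem~\ref{main2} in Section~\ref{sec:vertex}, and Theorem~\ref{main3} in Section~\ref{sec:girth}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, logarithms have base $2$, and $[t]:=\{1,\ldots,t\}$.
A class is \emph{hereditary} if it is closed under isomorphism and under taking induced subgraphs.
For vertices $u$ and $v$ of a graph $G$, let $M(u,v):=1$ if $v\in N(u)$, and $M(u,v):=0$ otherwise.
In particular, $M$ is symmetric and $M(u,u)=0$.
A vertex $u$ \emph{splits} a set $X$ if $M(u,\cdot)$ is not constant on $X$.
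We write $X\triangle Y$ for the symmetric difference of $X$ and $Y$, and we say that $X$ \emph{meets} $Y$ if $X\cap Y\neq\emptyset$.

For a partition $\cP$, we denote by $\cP(v)$ the part containing $v$.
A partition $\cQ$ \emph{refines} $\cP$ if every part of $\cQ$ is contained in a part of $\cP$.
A union of parts may be empty.
For $A\subseteq V(G)$, let $\cT(A)$ be the partition of $V(G)$ in which $v$ and $v'$ are in the same part if and only if $N(v)\cap A=N(v')\cap A$.
Thus $\abs{\cT(A)}\leq\nu(G)\abs{A}$ if $A$ is nonempty, and $N(u)$ is a union of parts of $\cT(A)$ for each $u\in A$.

\subsection{Ladders}\label{subsec:ladder}

The following notion is taken from~\cite{GPT}.
For sets $U,W\subseteq V(G)$, a \emph{quasi-ladder of order $r$} in $(U,W)$ is a sequence $(x_1,y_1),\ldots,(x_r,y_r)$ of elements of $U\times W$ such that for each $j\in[r]\setminus\{1\}$, there is $z_j\in\{0,1\}$ with
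\[
	M(x_j,y_i)=z_j\quad\text{and}\quad M(x_i,y_j)=1-z_j\quad\text{for all }i<j.
\]
The \emph{index} $\ind(U,W)$ is the maximum order of a quasi-ladder in $(U,W)$, and is $0$ if $U$ or $W$ is empty.
It does not increase when $U$ and $W$ are replaced by subsets.

\begin{LEM}\label{lem:index}
	For a graph $G$ and sets $U,W\subseteq V(G)$, the following hold.
	\begin{enumerate}[(i)]
		\item $\ind(U,W)\leq1$ if and only if $M$ is constant on $U\times W$.
		\item If $G$ has no ladder of order $h$, then $\ind(U,W)<4h$.
	\end{enumerate}
\end{LEM}
\begin{proof}
	A sequence $(x_1,y_1),(x_2,y_2)$ is a quasi-ladder if and only if $M(x_2,y_1)\neq M(x_1,y_2)$, which proves (i).
	In a quasi-ladder of order $4h$, at least $2h$ of the values $z_j$ are equal.
	By keeping $2h$ of the corresponding pairs and reversing their order if necessary, we obtain $(x_1,y_1),\ldots,(x_{2h},y_{2h})$ such that $M(x_i,y_j)=1$ for $i<j$ and $M(x_i,y_j)=0$ for $i>j$.
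	Then the vertices $u_i:=x_{2i-1}$ and $v_i:=y_{2i}$ for $i\in[h]$ form a ladder of order $h$.
\end{proof}

\subsection{Protocols and sketches}\label{subsec:protocol}

A class $\cC$ has \emph{adjacency sketches of size $s$} if there is a function $\Phi:\{0,1\}^s\times\{0,1\}^s\to\{0,1\}$ such that every $G\in\cC$ admits a random map $\sk:V(G)\to\{0,1\}^s$ with
\[
	\Pr[\Phi(\sk(u),\sk(v))=M(u,v)]\geq2/3\quad\text{for all }u,v\in V(G).
\]

In a protocol for $G$, Alice holds a vertex $u$, Bob holds a vertex $v$, both know $G$, and they have to output $M(u,v)$.
Let $R(G)$ be the least number of bits that they need to exchange in the worst case, if they share a source of randomness and may err with probability at most $1/3$ on each input.
Sketches of size $s$ give $R(G)\leq s+1$.
In an \emph{equality query}, each player chooses an object, and both are told whether the two objects are equal.

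We will describe our protocols by a slightly more general operation.
In a \emph{lookup of length $\ell$}, one player chooses a list of at most $\ell$ distinct objects, and the other chooses one object, called the \emph{item}.
Both receive the position of the item in the list, or the answer that it is absent.
After a successful lookup, the holder of the list knows the item.
In particular, a player can announce one of $\ell$ fixed values by a lookup of length $\ell$.
A \emph{$(q,\ell)$-protocol} computes $M(u,v)$ without error by at most $q$ lookups of length $\ell$.
The objects chosen by a player may depend on that player's vertex and on the earlier answers.
Who holds the next list, when to stop, and what to output depend only on the earlier answers.
We say that a player \emph{knows} something if it is determined by $G$, the player's vertex, and the answers so far.

The next lemma is the usual simulation by hashing; compare~\cite{HWZ}.

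\begin{LEM}\label{lem:hash}
	Let $q\geq1$ and $\ell\geq2$ be integers.
	The class of graphs with a $(q,\ell)$-protocol has adjacency sketches of size $\ell^{O(q)}$.
	For each graph $G$ in this class, $R(G)=O(q\log(q\ell))$, and adjacency can be decided with $q\ell$ equality queries.
\end{LEM}
\begin{proof}
	A lookup can be replaced by $\ell$ equality queries.
	Let $b:=\lceil\log(3q\ell)\rceil$, and assign to each object an independent uniformly random \emph{hash} in $\{0,1\}^b$.
	For fixed $u$ and $v$, the correct run compares at most $q\ell$ pairs of objects.
	Hence, with probability at least $2/3$, comparing hashes instead of objects reproduces the correct run.
	To simulate a lookup, one player sends the hash of the item and the other returns the answer.
	This gives the bound on $R(G)$.

	There are at most $(\ell+1)^{q+1}$ sequences of at most $q$ answers.
	For each such sequence, let $\sk(w)$ record the next action of the protocol, together with the hashes of the objects that Alice and Bob would choose if they held $w$.
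	The run on $(u,v)$ can then be simulated from $\sk(u)$ and $\sk(v)$ without knowing $G$.
	These labels have $O((\ell+1)^{q+2}b)=\ell^{O(q)}$ bits.
\end{proof}

We need two published results for Theorem~\ref{main2}.

\begin{THM}[Viola~\cite{Viola}; Braverman and Weinstein~\cite{BW}]\label{thm:GT}
	If Alice holds $i\in[m]$ and Bob holds $j\in[m]$, then deciding whether $i\leq j$ with shared randomness and error probability at most $1/3$ requires $\Omega(\log\log m)$ bits.
\end{THM}

\begin{THM}[Feige, Raghavan, Peleg, and Upfal~\cite{FRPU}]\label{thm:noisy}
	Let $b_0\geq b_1\geq\cdots\geq b_L=0$ be unknown bits.
	Suppose that each probe of a bit returns its value with probability at least $2/3$, independently of all other probes.
	Then $O(\log(L+2))$ probes suffice to find the least $j$ with $b_j=0$ with probability at least $9/10$.
\end{THM}

\subsection{Near-twin sequences}\label{subsec:sequence}

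Let $k$ be a positive integer.
A \emph{near-twin sequence of width $k$ and length $L$} for a graph $G$ is a sequence $\cP_0,\ldots,\cP_L$ of partitions of $V(G)$ with the following properties.
We have $\cP_0=\{V(G)\}$, any two vertices in the same part of $\cP_L$ have the same neighborhood, and for each $i\in\{0,\ldots,L-1\}$, the partition $\cP_{i+1}$ refines $\cP_i$ and
\begin{enumerate}[(S1)]
	\item for every vertex $u$, there is a union $Z$ of parts of $\cP_i$ such that $N(u)\triangle Z$ meets at most $k$ parts of $\cP_{i+1}$, and
	\item for all vertices $u$ and $u'$ in the same part of $\cP_{i+1}$, the set $N(u)\triangle N(u')$ meets at most $k$ parts of $\cP_i$.
\end{enumerate}
Read from $\cP_L$ to $\cP_0$, this is a contraction sequence in which many parts may be merged at once.
Unlike the red-degree in the definition of twin-width, (S2) concerns only two vertices of a part at a time.

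Observe that $M$ is constant on $X\times Y$ for all $X,Y\in\cP_L$.
If $u$ splits a part of $\cP_i$, then this part meets $N(u)\triangle Z$ for every union $Z$ of parts of $\cP_i$.
So by (S1), a vertex splits at most $k$ parts of each $\cP_i$.

\begin{LEM}\label{lem:descend}
	Let $\cP_0,\ldots,\cP_L$ be a near-twin sequence of width $k$ and let $i<L$.
	If Alice knows $\cP_i(v)$, then after one lookup of length $k$, she knows $\cP_{i+1}(v)$ if the lookup succeeds, and she knows $M(u,v)$ if it fails.
	The same holds with the players exchanged.
\end{LEM}
\begin{proof}
	Alice takes $Z$ as in (S1) and lists the parts of $\cP_{i+1}$ that meet $N(u)\triangle Z$.
	Bob's item is $\cP_{i+1}(v)$.
	If it is absent, then $v\notin N(u)\triangle Z$, and so $M(u,v)=1$ if and only if $\cP_i(v)\subseteq Z$.
\end{proof}

\section{Near-twins versus neighborhood complexity}\label{sec:neartwin}

In this section, we show that every graph $G$ has a near-twin sequence of width $O(\nu(G)^4)$.
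The following averaging argument plays the role of~\cite[Proposition~4.1]{AHKO}, which finds two near-twins in every large set of vertices.
It implies that in every long list of sets, some member is close to a Boolean combination of its predecessors.
It is related to Haussler's packing lemma~\cite{Haussler}, but needs no assumption on the sets.

\begin{PROP}\label{prop:average}
	Let $\Omega$ be a finite set and $K\geq2$ be an integer.
	Let $U_1,\ldots,U_m$ be subsets of $\Omega$ and $\cQ_1,\ldots,\cQ_m$ be partitions of $\Omega$ such that for all $i<j$, the partition $\cQ_j$ refines $\cQ_i$ and $U_i$ is a union of parts of $\cQ_j$.
	If $\abs{U_j\triangle Z}\geq K$ for every $j\in[m]$ and every union $Z$ of parts of $\cQ_j$, then
	\[
		m\leq\frac{2+\lceil\log K\rceil}{K}\,\abs{\Omega}.
	\]
\end{PROP}
\begin{proof}
	For $j\in[m]$ and $X\in\cQ_j$, let $S_{j,X}$ be the smaller of $X\cap U_j$ and $X\setminus U_j$, where a tie is broken arbitrarily.
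	By the assumption, $\sum_{X\in\cQ_j}\abs{S_{j,X}}\geq K$.
	We charge $\min\{1,K/\abs{S_{j,X}}\}$ to each element of each nonempty $S_{j,X}$.
	For each $j$, the total charge is $\sum_{X\in\cQ_j}\min\{\abs{S_{j,X}},K\}\geq K$.

	Suppose that an element lies in both $S_{i,X}$ and $S_{j,Y}$ with $i<j$.
	Since $S_{i,X}$ is a union of parts of $\cQ_j$, we have $Y\subseteq S_{i,X}$, and therefore $\abs{S_{j,Y}}\leq\abs{S_{i,X}}/2$.
	Hence at most $\lceil\log K\rceil$ of the sets containing a given element have size less than $K$, and the other sets containing it charge it at most $1+1/2+1/4+\cdots=2$ in total.
	It follows that $mK\leq(2+\lceil\log K\rceil)\abs{\Omega}$.
\end{proof}

We will keep adding exceptional vertices to nested sets $A_0,\ldots,A_L$ until none is left, in the spirit of the closure arguments for sparse graphs~\cite{Drange}.
An addition to one set may create new exceptional vertices at both coarser and finer scales.
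We therefore estimate the sizes of all the sets together at the end.

\begin{PROP}\label{prop:sequence}
	For a positive integer $c$, every $n$-vertex graph $G$ with $\nu(G)\leq c$ has a near-twin sequence of width $2^{11}c^4$ and length $\lceil\log n\rceil$.
\end{PROP}
\begin{proof}
	Let $L:=\lceil\log n\rceil$ and $K:=2^{10}c^4$.
	We start with $A_L:=V(G)$ and $A_i:=\emptyset$ for $0\leq i<L$, and apply the following rules in any order for as long as possible.
	\begin{enumerate}[(a)]
		\item Suppose that $0\leq i<L$ and that $u$ is a vertex such that for every union $Z$ of parts of $\cT(A_i)$, the set $N(u)\triangle Z$ meets at least $K$ parts of $\cT(A_{i+1})$.
		Add $u$ to each of $A_i,\ldots,A_L$.
		\item Suppose that $1\leq i<L$ and that some part of $\cT(A_{i-1})$ is disjoint from $A_i$.
		Add one vertex of this part to each of $A_i,\ldots,A_L$.
	\end{enumerate}
	In either case, we say that the rule is applied \emph{at $i$}.
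	In (a), we have $u\notin A_i$, because otherwise we could take $Z=N(u)$.
	Thus each application enlarges $A_i$, and the process stops.
	At all times, $A_0\subseteq\cdots\subseteq A_L$.
	Let $\cP_i:=\cT(A_i)$ for the final sets, and let $p_i:=\abs{\cP_i}$.

	We first count the applications of (a) at a fixed $i$.
	Let $w_1,\ldots,w_m$ be the vertices that they add, in order, and let $\Omega:=\cP_{i+1}$.
	Since $w_j\in A_{i+1}$ at the end, $N(w_j)$ is the union of a subset $U_j$ of $\Omega$.
	The partition $\cT(A_i)$ just before the addition of $w_j$ is refined by $\cP_{i+1}$, and so it induces a partition $\cQ_j$ of $\Omega$.
	For $j<j'$, the partition $\cQ_{j'}$ refines $\cQ_j$ and $U_j$ is a union of its parts, because $w_j$ is in $A_i$ when $w_{j'}$ is added.
	A set that meets at least $K$ parts of $\cT(A_{i+1})$ at some time also meets at least $K$ parts of $\cP_{i+1}$.
	Hence Proposition~\ref{prop:average} applies.
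	Since $2+\lceil\log K\rceil\leq\sqrt{K}$ for $K\geq2^{10}$, we obtain $m\leq p_{i+1}/(32c^2)$.

	The vertices added by (b) at a fixed $i$ lie in distinct parts of $\cP_{i-1}$, because each is taken from a part of the current $\cT(A_{i-1})$ that contains none of the earlier ones.
	So there are at most $p_{i-1}$ of them.
	Consequently, for each $i<L$, the final set $A_i$ satisfies
	\begin{equation}\label{eq:size}
		\abs{A_i}\leq\sum_{j=0}^{i}\frac{p_{j+1}}{32c^2}+\sum_{j=1}^{i}p_{j-1}.
	\end{equation}

	Let $\rho:=8c$ and $\mu:=\max\{p_i/\rho^i:0\leq i\leq L\}$, and let $i$ attain the maximum.
	Suppose that $\mu>1$.
	Then $i<L$ because $p_L\leq n\leq\rho^L$, and $A_i\neq\emptyset$ because $p_i>1$.
	By~\eqref{eq:size},
	\[
		\mu\rho^i=p_i\leq c\abs{A_i}
		\leq c\mu\left(\frac{2\rho^{i+1}}{32c^2}+2\rho^{i-1}\right)
		=\frac34\,\mu\rho^i,
	\]
	a contradiction.
	Therefore $\mu\leq1$, and in particular $\cP_0=\{V(G)\}$.

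	Since $A_L=V(G)$, the vertices in each part of $\cP_L$ have the same neighborhood.
	Let $i<L$.
	As (a) no longer applies, (S1) holds with $K$ in place of $k$, and so every vertex splits at most $K$ parts of $\cP_i$.
	As (b) no longer applies and $A_L=V(G)$, the set $A_{i+1}$ meets every part of $\cP_i$.
	Let $u$ and $u'$ be in the same part of $\cP_{i+1}$.
	Then $M(u,\cdot)$ and $M(u',\cdot)$ agree on $A_{i+1}$, and hence at some vertex of each part of $\cP_i$.
	So every part of $\cP_i$ that meets $N(u)\triangle N(u')$ is split by $u$ or by $u'$.
	There are at most $2K=2^{11}c^4$ such parts, which proves (S2).
\end{proof}

\section{Communication versus the order of ladders}\label{sec:ladder}

We deduce Theorems~\ref{main1} and~\ref{main4} from the following proposition.

\begin{PROP}\label{prop:protocol}
	If a graph has a near-twin sequence of width $k$ and has no ladder of order $h$, then it has a $(44h,8hk)$-protocol.
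\end{PROP}

Let us outline the proof.
The players maintain a rectangle $U\times W$ containing $(u,v)$, and in each round they reduce its index.
After they exchange two bits, there is a default value $z$ for the adjacency.
Each player then follows the sequence down to the first level at which his or her part no longer supports a quasi-ladder of the largest order.
One level earlier, the part contains the vertices on one side of such a quasi-ladder.
Since this quasi-ladder cannot be extended, every entry other than $z$ distinguishes the player's vertex from one of these vertices.
By (S2), all such entries lie in few parts.
The players can therefore locate each other by lookups, although neither initially knows the level at which the other stops.

\begin{LEM}\label{lem:round}
	Let $\cP_0,\ldots,\cP_L$ be a near-twin sequence of width $k$ for $G$, and let $r\geq2$ be an integer.
	Suppose that both players know sets $U$ and $W$ with $u\in U$, $v\in W$, and $\ind(U,W)\leq r$.
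	Then by at most $11$ lookups of length $2rk$, they can either output $M(u,v)$, or both learn sets $U^*$ and $W^*$ with $u\in U^*$, $v\in W^*$, and $\ind(U^*,W^*)\leq r-1$.
\end{LEM}
\begin{proof}
	Let $u_0$ and $v_0$ be the first elements of $U$ and $W$ in a fixed ordering of $V(G)$.
	Alice announces $M(u,v_0)$ and Bob announces $M(u_0,v)$.
	Now both know
	\begin{align*}
		U_1&:=\{x\in U:M(x,v_0)=M(u,v_0)\},\\
		W_1&:=\{y\in W:M(u_0,y)=M(u_0,v)\}.
	\end{align*}
	If the two announced bits differ, then every quasi-ladder in $(U_1,W_1)$ can be extended by $(u_0,v_0)$, and so we can take $U^*:=U_1$ and $W^*:=W_1$.
	We may therefore assume that both bits are equal to $z$.

	A pair $(X,Y)\in\cP_i\times\cP_i$ is \emph{heavy at level $i$} if $\ind(X\cap U_1,Y\cap W_1)=r$.
	By Lemma~\ref{lem:index}(i), no pair is heavy at level $L$.
	For $x\in U_1$, let $\alpha(x)$ be the least $i$ such that no pair $(\cP_i(x),Y)$ is heavy at level $i$.
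	For $y\in W_1$, let $\beta(y)$ be the least $i$ such that no pair $(X,\cP_i(y))$ is heavy at level $i$.
	For an integer $t$, we write $t^-:=\max\{t-2,0\}$.
	For $x\in U_1$ and $y\in W_1$, let
	\[
		D(x):=\{y'\in W_1:M(x,y')\neq z\},\qquad D'(y):=\{x'\in U_1:M(x',y)\neq z\}.
	\]

	We first show that
	\begin{equation}\label{eq:few}
		\begin{aligned}
			&D(x)\text{ meets at most $rk$ parts of }\cP_{\alpha(x)^-}\text{ for each }x\in U_1,\text{ and}\\
			&D'(y)\text{ meets at most $rk$ parts of }\cP_{\beta(y)^-}\text{ for each }y\in W_1.
		\end{aligned}
	\end{equation}
	Let $x\in U_1$.
	Since $\cP_0$ has one part, we may assume that $\alpha(x)\geq3$.
	Let $i:=\alpha(x)-1$.
	By the minimality of $\alpha(x)$, there is a quasi-ladder $(x_1,y_1),\ldots,(x_r,y_r)$ in $(\cP_i(x)\cap U_1,W_1)$.
	Let $y\in D(x)$.
	We have $M(u_0,y_j)=z$ for all $j\in[r]$.
	If also $M(x_j,y)=1-z$ for all $j\in[r]$, then appending $(u_0,y)$ gives a quasi-ladder of order $r+1$ in $(U,W)$, which is impossible.
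	So $M(x_j,y)=z\neq M(x,y)$ for some $j$.
	This shows that
	\[
		D(x)\subseteq\bigcup_{j=1}^{r}\bigl(N(x)\triangle N(x_j)\bigr).
	\]
	The vertices $x,x_1,\ldots,x_r$ lie in the same part of $\cP_i$.
	By (S2), the union above meets at most $rk$ parts of $\cP_{i-1}=\cP_{\alpha(x)^-}$.
	The second statement in~\eqref{eq:few} follows in the same way, with $(x,v_0)$ for $x\in D'(y)$ as the appended pair.

	Next, for $x\in U_1$ and $y\in W_1$, we define the \emph{keys}
	\[
		\kappa(x):=\bigl(\alpha(x),\cP_{\alpha(x)^-}(x)\bigr),\qquad
		\kappa'(y):=\bigl(\beta(y),\cP_{\beta(y)^-}(y)\bigr).
	\]
	Alice knows $\kappa(u)$ and the first of the following sets, and Bob knows $\kappa'(v)$ and the second:
	\begin{align*}
		\Lambda&:=\{\kappa'(y):y\in D(u),\ \beta(y)\leq\alpha(u)\},\\
		\Lambda'&:=\{\kappa(x):x\in D'(v),\ \alpha(x)\leq\beta(v)\}.
	\end{align*}
	We claim that $\abs{\Lambda}\leq2rk$.
	Let $t:=\alpha(u)^-$.
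	If $\beta(y)\leq\alpha(u)$, then $\beta(y)^-\leq t$, and so $\kappa'(y)$ is determined by $\beta(y)$ and $\cP_t(y)$.
	By~\eqref{eq:few}, there are at most $rk$ possibilities for $\cP_t(y)$ with $y\in D(u)$.
	Fix one such part $Y$.
	All vertices of $Y$ lie in the same part at every level up to $t$.
	Hence either $\beta$ is constant on $Y\cap W_1$, or $\beta(y)>t$ for all $y\in Y\cap W_1$.
	In the second case, $\beta(y)\leq\alpha(u)$ forces $\beta(y)\in\{t+1,t+2\}$.
	So $Y$ contributes at most two keys to $\Lambda$, which proves the claim.
	Symmetrically, $\abs{\Lambda'}\leq2rk$.

	The players look up $\kappa'(v)$ in $\Lambda$ and $\kappa(u)$ in $\Lambda'$.
	If $M(u,v)\neq z$, then $v\in D(u)$ and $u\in D'(v)$.
	In that case, the first lookup succeeds if $\beta(v)\leq\alpha(u)$, and the second succeeds otherwise.
	So if both fail, then the players output $z$.

	Suppose that the first lookup succeeds.
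	(If only the second succeeds, then the players proceed with their roles exchanged.)
	Both players now know $j:=\beta(v)$, $s:=j^-$, and $\cP_s(v)$.
	Bob lists the parts of $\cP_s$ that meet $D'(v)$, of which there are at most $rk$ by~\eqref{eq:few}, and Alice's item is $\cP_s(u)$.
	If it is absent, then $u\notin D'(v)$ and the players output $z$.
	Otherwise, both know $\cP_s(u)$ and $\cP_s(v)$.

	Finally, Bob announces $j-s\in\{0,1,2\}$.
	For each $i$ with $s\leq i<j$ in increasing order, the players apply Lemma~\ref{lem:descend} once in each direction.
	If one of these lookups fails, then one player knows $M(u,v)$ and announces it.
	Otherwise, both know $\cP_j(u)$ and $\cP_j(v)$.
	By the definition of $\beta(v)$, this pair is not heavy at level $j$.
	So we can take
	\[
		U^*:=\cP_j(u)\cap U_1\quad\text{and}\quad W^*:=\cP_j(v)\cap W_1.
	\]
	The players have used at most $2+2+1+1+4+1=11$ lookups, each of length at most $2rk$.
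\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:protocol}]
	By Lemma~\ref{lem:index}(ii), the players may start with $U=W=V(G)$ and apply Lemma~\ref{lem:round} for $r=4h,4h-1,\ldots,2$ in turn.
	If they have not stopped by then, they know sets $U\ni u$ and $W\ni v$ with $\ind(U,W)\leq1$.
	By Lemma~\ref{lem:index}(i), Alice knows $M(u,v)$, and she announces it.
	In total, there are at most $11(4h-1)+1\leq44h$ lookups of length at most $8hk$.
\end{proof}

We are ready to prove Theorem~\ref{main1}.

\firstmain*

\begin{proof}
	By Propositions~\ref{prop:sequence} and~\ref{prop:protocol}, every graph in $\cC$ has a $(44h,2^{14}c^4h)$-protocol.
	All three statements follow from Lemma~\ref{lem:hash}.
\end{proof}

For Theorem~\ref{main4}, we recall the definition from~\cite{DT}.
A \emph{merge sequence} for $G$ is a sequence $(\cQ_1,F_1),\ldots,(\cQ_m,F_m)$ with the following properties.
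Each $\cQ_t$ is a partition of $V(G)$ that refines its successor, $\cQ_1$ consists of singletons, and $\cQ_m=\{V(G)\}$.
The sets $F_1\subseteq\cdots\subseteq F_m$ consist of unordered pairs of distinct vertices.
For all $t\in[m]$ and all $X,Y\in\cQ_t$, possibly equal, the pairs of distinct vertices between $X$ and $Y$ that are not in $F_t$ are either all edges or all non-edges.
The \emph{radius-$1$ merge-width} of $G$ is the least $k$ for which there is a merge sequence such that for all $t<m$ and all vertices $u$, the set
\[
	B_t(u):=\{u\}\cup\{v:uv\in F_{t+1}\}
\]
meets at most $k$ parts of $\cQ_t$.

\fourthmain*

\begin{proof}
	Take a merge sequence as above.
	By Proposition~\ref{prop:protocol} and Lemma~\ref{lem:hash}, it is enough to show that $\cQ_m,\ldots,\cQ_1$ is a near-twin sequence of width $2k$.
	Let $t<m$.
	For $X\in\cQ_{t+1}$, let $Z_X$ be the union of the parts $Y\in\cQ_{t+1}$ such that some edge between $X$ and $Y$ is not in $F_{t+1}$.
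	Then $N(u)\triangle Z_X\subseteq B_t(u)$ for every $u\in X$, which gives (S1).
	If $u$ and $u'$ are in the same part of $\cQ_t$, then they are in the same part of $\cQ_{t+1}$, and so $N(u)\triangle N(u')\subseteq B_t(u)\cup B_t(u')$.
	This set meets at most $2k$ parts of $\cQ_t$, and hence at most $2k$ parts of $\cQ_{t+1}$, which gives (S2).
\end{proof}

\section{Communication versus the number of vertices}\label{sec:vertex}

When long ladders are present, we use the fact that the sequence in Proposition~\ref{prop:sequence} is short.
The search below follows the well-known protocol for comparing two numbers~\cite{Nisan}.

\begin{PROP}\label{prop:loglog}
	If $G$ is a graph on $n\geq4$ vertices with $\nu(G)\leq c$, then $R(G)=O(\log(2c)\log\log n)$.
\end{PROP}
\begin{proof}
	Let $\cP_0,\ldots,\cP_L$ be a near-twin sequence of width $k:=2^{11}c^4$ and length $L=\lceil\log n\rceil$, given by Proposition~\ref{prop:sequence}.
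	Let $b_i:=1$ if $u$ splits $\cP_i(v)$, and $b_i:=0$ otherwise.
	Then $b_0\geq\cdots\geq b_L=0$.
	The bit $b_i$ is determined by looking up $\cP_i(v)$ in the list of the at most $k$ parts of $\cP_i$ split by $u$.
	As in the proof of Lemma~\ref{lem:hash}, a lookup of length $k$ can be simulated with $O(\log k)$ bits and error probability at most $1/10$, using fresh randomness each time.
	By Theorem~\ref{thm:noisy}, the players find the least $j$ with $b_j=0$ with probability at least $9/10$, using $O(\log k\cdot\log(L+2))$ bits.

	If $j=0$, then $M(u,\cdot)$ is constant and Alice knows $M(u,v)$.
	Otherwise, Alice learns $\cP_{j-1}(v)$ by looking it up among the parts of $\cP_{j-1}$ that $u$ splits.
	By Lemma~\ref{lem:descend}, one more lookup tells her either $M(u,v)$ or $\cP_j(v)$.
	The latter also determines $M(u,v)$, because $u$ does not split $\cP_j(v)$.
	She sends this value to Bob.
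	The total error probability is at most $3/10$.
\end{proof}

Theorem~\ref{main2} follows by combining our upper bounds with Theorem~\ref{thm:GT}.

\secondmain*

\begin{proof}
	The first statement follows from Theorem~\ref{main1}.
	Suppose that $\cC$ is not stable.
	Since $\cC$ is hereditary, for each $n\geq2$ it contains a graph on at most $n$ vertices with a ladder of order $\lfloor n/2\rfloor$.
	A protocol for this graph compares two numbers in $[\lfloor n/2\rfloor]$, and so $R_\cC(n)=\Omega(\log\log n)$ by Theorem~\ref{thm:GT}.
	In particular, $\cC$ has no adjacency sketches of constant size.
	Proposition~\ref{prop:loglog} gives the matching upper bound.
\end{proof}

\section{Sketches and graphs of large girth}\label{sec:girth}

To prove Theorem~\ref{main3}, we use subgraphs of regular graphs whose girth grows much faster than their degree.
The following counting argument is due to Esperet, Harms, and Kupavskii~\cite{EHK}, and we include it for completeness.

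\begin{LEM}[Esperet et al.~\cite{EHK}]\label{lem:count}
	If the spanning subgraphs of a $d$-regular graph $G$ have adjacency sketches of size $s$, then $s\geq d/25$.
\end{LEM}
\begin{proof}
	Let $n:=\abs{V(G)}$ and $e:=dn/2$, and orient the edges of $G$ arbitrarily.
	For each spanning subgraph $H$, some outcome of the random labels makes the decoder wrong about $H$ on at most $e/3$ of the oriented edges of $G$.
	The subgraph $H$ is determined by these labels and the set of errors.
	Therefore
	\[
		2^e\leq2^{sn}\sum_{i\leq e/3}\binom{e}{i}\leq2^{sn+0.92e},
	\]
	where we use that the binary entropy of $1/3$ is less than $0.92$.
	Hence $s\geq0.08e/n=d/25$.
\end{proof}

\thirdmain*

\begin{proof}
	For each integer $d\geq3$, choose $m_d\geq2$ such that $f(m)\geq(d+1)m$ for all $m\geq m_d$.
	Erd\H{o}s and Sachs~\cite{ES} proved that $d$-regular graphs of arbitrarily large girth exist, and so we can choose a $d$-regular graph $G_d$ of girth more than $2m_d$.
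	Let $\cC$ be the class of all graphs isomorphic to a subgraph of some $G_d$.
	Then $\cC$ is hereditary, and by Lemma~\ref{lem:count}, it has no adjacency sketches of constant size.
	In a ladder of order $3$, the vertices $u_1,v_2,u_2,v_3$ form a cycle of length $4$.
	So $\cC$ is stable.

	Let $G$ be a subgraph of $G_d$, and let $A$ be a set of $m\geq1$ vertices of $G$.
	At most $dm$ vertices have a neighbor in $A$.
	So if $m\geq m_d$, then $\abs{\cT(A)}\leq dm+1\leq f(m)$.

	Now suppose that $m<m_d$.
	Let $B$ be the set of vertices with at least two neighbors in $A$.
	Consider the bipartite graph on disjoint copies of $A$ and $B$ in which $a\in A$ and $b\in B$ are joined if they are adjacent in $G$.
	A cycle in this graph has length at most $2m$ and gives a closed walk in $G$ that never immediately returns along an edge.
	Such a walk contains a cycle of length at most $2m$, contrary to the choice of $G_d$.
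	So the bipartite graph is a forest, and $2\abs{B}\leq m+\abs{B}-1$.
	Counting the empty set, the singletons, and the neighborhoods of the vertices in $B$, we conclude that
	\[
		\abs{\cT(A)}\leq1+m+(m-1)=2m\leq f(m).\qedhere
	\]
\end{proof}

Every subgraph $G$ of $G_d$ satisfies $\nu(G)\leq d+1$.
Thus Lemma~\ref{lem:count} also shows that the size of the sketches in Theorem~\ref{main1} must grow at least linearly with $c$, even for $h=3$.

\end{document}
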